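\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\bx}{bx}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}

\title{Steering Long Patterns and the Threshold for\\ Almost-Balanced Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how evenly a permutation of size $n$ can distribute its patterns of length $k$ when $k$ grows with $n$. Up to logarithmic factors, the smallest relative error that can be achieved for all $k!$ patterns at once is $k^{8/3}/n$, as long as this quantity is small. In particular, the longest patterns that can all occur asymptotically equally often have length $n^{3/8+o(1)}$. The order of the error was previously known only for fixed $k$, by work of Beniamini, Lavee and Linial and of Schein.

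For the upper bound, we steer the first-order statistics of a random permutation and control all patterns through a restricted isometry estimate. For the lower bound, we show that every permutation has two very different long patterns whose copies are distributed almost identically in space.
\end{abstract}

\section{Introduction}

For permutations $\pi\in S_n$ and $\tau\in S_k$, let $\#\tau(\pi)$ be the number of $k$-sets of positions on which $\pi$ has the relative order $\tau$. The average of the $k!$ counts is $\binom nk/k!$, and we measure the imbalance of $\pi$ by the largest relative deviation from this average:
\[
\Delta_k(\pi)=\max_{\tau\in S_k}\left|\frac{\#\tau(\pi)}{\binom nk/k!}-1\right|.
\]
Thus $\Delta_k(\pi)$ is small when a random $k$-point sub-pattern of $\pi$ is pointwise close to uniform.

Cooper and Petrarca~\cite{CP08} asked whether the counts can be exactly equal. Beniamini, Lavee and Linial~\cite{BLL} showed that this never happens for $k\geq4$, and that
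\begin{equation}\label{eq:BLL}
\Delta_4(\pi)\geq c/n\qquad\text{for all }n\geq4\text{ and }\pi\in S_n.
\end{equation}
They matched this bound for $k=4$. Schein~\cite{Sch26} then proved that $\min_\pi\Delta_k(\pi)=\Theta_k(1/n)$ for every fixed $k\geq4$, by steering the first-order components of the pattern counts, viewed as $U$-statistics. His argument concerns a fixed vector of kernels and does not control the dependence on $k$. It therefore leaves open how long the patterns of an almost-balanced permutation can be. Our main result answers this question.

\begin{theorem}[Optimal Balance]\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $4\leq k\leq n$,
\[
\min_{\pi\in S_n}\Delta_k(\pi)\geq c\min\left\{1,\ \frac{k^{8/3}}{n\log^Cn}\right\}.
\]
Conversely, whenever $k^{8/3}\log^Cn\leq n$,
\[
\min_{\pi\in S_n}\Delta_k(\pi)\leq\frac{k^{8/3}\log^Cn}{n}.
\]
\end{theorem}

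In particular, if $k\leq n^{3/8}/\log^Cn$, some permutation of size $n$ contains every pattern of length $k$ exactly $(1+o(1))\binom nk/k!$ times. If $k\geq n^{3/8}\log^Cn$, no permutation does. We do not determine the logarithmic factors, and for fixed $k$ the bounds of~\cite{BLL,Sch26} are sharper than ours.

The exponent $3/8$ differs from those of two neighbouring problems. The number of increasing subsequences of length $k$ in a random permutation is concentrated for $k=o(n^{2/5})$~\cite{Pin06}, and a random permutation contains every pattern at least once up to $k=n^{1/2-o(1)}$~\cite{HK20}. Balance becomes impossible before either point, however the permutation is chosen.

The permutations that attain the upper bound are small modifications of typical ones.

\begin{theorem}[Steering a Typical Permutation]\label{thm:steer}
There is an absolute constant $C$ for which the following holds whenever $k^{8/3}\log^Cn\leq n$. All but an $O(1/\log n)$ fraction of the permutations in $S_n$ can be turned, by deleting and inserting at most $k^{2/3}\sqrt n\log^Cn$ entries, into some $\pi\in S_n$ with
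\[
\Delta_k(\pi)\leq\frac{k^{8/3}\log^Cn}{n}.
\]
\end{theorem}

\section{Proof Overview and Discussion}

We begin with a heuristic for the exponent, which the proofs do not use. Represent a random permutation by $n$ uniform points of the square, and correct its fluctuations on an $r\times r$ grid. The correction makes nearby points repel, which lowers the counts of nearly monotone patterns by a fraction of order $k^2r/n$. Finer fluctuations survive, and a pattern chosen to line up with them gains a fraction of order $k^4/(nr^2)$. The two errors agree at $r=k^{2/3}$, where both equal $k^{8/3}/n$.

Section~\ref{sec:steering} carries out this correction. In Section~\ref{sec:frames} we write a pattern count as an average over the coordinates of a copy, and reveal these coordinates from coarse scales to fine ones. Section~\ref{sec:uniform} bounds the fluctuations at each scale for all patterns at once. A union bound over $S_k$ would lose a power of $k$, and a restricted isometry estimate takes its place. Section~\ref{sec:upper} combines the scales and proves Theorem~\ref{thm:steer}.

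The lower bound is proved in Section~\ref{sec:lower}, which depends only on Section~\ref{sec:conventions}. Consider a segment of length $d$ inside a pattern of length $k$. The locations of the copies of that segment in $\pi$ matter only through about $k/d$ numbers. On the other hand, there are $2^{c\sqrt d}$ segments that a random permutation distinguishes on average. Once $d$ exceeds $k^{2/3}$ by a logarithmic factor, $\pi$ must confuse two of them, and this contradicts balance.

The idea of correcting a random sample at first order comes from~\cite{Sch26}. Our lower bound shares with~\cite{BLL} the use of the fact that a product of pattern counts is a combination of counts of longer patterns. Its pigeonhole step resembles the packing bounds for sparse recovery~\cite{DIPW10}. The restricted isometry estimate follows Krahmer, Mendelson and Rauhut~\cite{KMR14}, with Maurey's covering argument used as in~\cite{RV08}. The expansion of a pattern count is analogous to that of a weakly disordered directed polymer~\cite{AKQ14}, although here the estimate must hold for all $k!$ shapes of the polymer in one environment.

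\section{Preliminaries}

\subsection{Conventions and comparison with a random permutation}\label{sec:conventions}

We assume that $n$ is large. The letters $c,C$ denote positive absolute constants, and $L$ denotes a factor between $1$ and $\log^Cn$. All three may change from line to line. We write $A\lesssim B$ for $A\leq LB$, and $A\asymp B$ for equality up to absolute constants. Put $M=\lceil\log^2n\rceil$. A quantity is \emph{negligible} if it is $O(e^{-cM})$, so it remains negligible after multiplication by $n^{O(1)}$. We write $\Pi_n$ for a uniform element of $S_n$.

A \emph{positive statistic of order $k$} is a nonnegative linear combination of counts of patterns of length at most $k$. An example is the number of $k$-tuples of entries, with repetitions allowed, that satisfy a given condition on the equalities and relative order of their positions and of their values.

\begin{lemma}[Comparison]\label{lem:compare}
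For $j\leq k$ we have $\Delta_j(\pi)\leq\Delta_k(\pi)$. Hence every positive statistic $f$ of order $k$ satisfies $|f(\pi)-\E f(\Pi_n)|\leq\Delta_k(\pi)\,\E f(\Pi_n)$.
\end{lemma}

\begin{proof}
For $\sigma\in S_j$, double counting gives $\binom{n-j}{k-j}\#\sigma(\pi)=\sum_{\tau\in S_k}\#\sigma(\tau)\,\#\tau(\pi)$. Nonnegative combinations preserve a bound on the relative error.
\end{proof}

\subsection{Tools}

Let $z_1,\dots,z_n$ be independent uniform points of $[0,1]^2$, which we call \emph{the sample}. They determine a uniform permutation. Let $\mu_0$ be their empirical probability measure, $\lambda$ Lebesgue measure, and $\xi_0=\mu_0-\lambda$. We write $\ip{\xi}{f}=\int f\,d\xi$, and $\E_z$ for expectation over the sample. By Bernstein's inequality and a union bound over a grid, except with negligible probability all axis-parallel rectangles $R$ satisfy
\begin{equation}\label{eq:disc}
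|\xi_0(R)|\lesssim\sqrt{|R|/n}+1/n.
\end{equation}
Besides standard concentration, symmetrization and decoupling inequalities~\cite{dlPG99}, we use the following results.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:BF} (Beck and Fiala~\cite{BF81}.) Suppose that each element of $[n]$ lies in at most $t$ sets of a family. Then the fractional entries of any vector in $[0,1]^n$ can be rounded to $0$ or $1$ so that the sum over each set changes by at most $t$.

\item\label{T:Fin} (Finner~\cite{Fin92}.) If each summation index occurs in exactly two of the factors $f_e$, then $|\sum\prod_ef_e|\leq\prod_e\|f_e\|_{\ell^2}$.

\item\label{T:KP} (Koteck\'y and Preiss~\cite{KP86}.) Let $m$ be a function on the vertex subsets of a graph with degrees less than $t$. Suppose that $m(\emptyset)=1$, that $m$ is multiplicative over connected components, and that $|m(S)|\leq b^{|S|}$. Then $\sum_Sm(S)w^{|S|}\neq0$ for complex $|w|\leq c/(bt)$.

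\item\label{T:GLZ} (Gin\'e, Lata\l a and Zinn~\cite[Theorem 3.3]{GLZ00}, with decoupling, and Bernstein's inequality for the diagonal.) For a bounded kernel $\psi(z,z')$, except with negligible probability, $\ip{\xi_0\otimes\xi_0}{\psi}$ differs from its mean by
\[
\lesssim\frac{\|\psi\|_2}{n}+\frac{\sup_z\|\psi(z,\cdot)\|_2+\sup_z\|\psi(\cdot,z)\|_2+(\int\psi(z,z)^2dz)^{1/2}}{n^{3/2}}+\frac{\|\psi\|_\infty}{n^2}.
\]

\item\label{T:KMR} (Krahmer, Mendelson and Rauhut~\cite[Theorem 1.4]{KMR14}, with Dudley's bound.) Let $\mathcal A=-\mathcal A$ be a set of matrices of Frobenius norm at most $d_F$. Let $\gamma=\int_0^\infty\sqrt{\log\mathcal N(u)}\,du$, where $\mathcal N(u)$ is its covering number in operator norm. For a vector $\chi$ of independent fair signs,
\[
\E\sup_{A\in\mathcal A}\bigl|\|A\chi\|^2-\|A\|_F^2\bigr|\leq C(d_F\gamma+\gamma^2).
\]
\end{enumerate}

\section{The Steering Algorithm}\label{sec:steering}

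Until the end of Section~\ref{sec:upper}, put
\[
\beta=\frac k{\sqrt n},\qquad\eps=\frac{k^{8/3}}n=\beta^2k^{2/3},
\]
and assume
\begin{equation}\label{eq:standing}
k\geq\log^{C_0}n,\qquad\eps\leq\log^{-C_0}n.
\end{equation}
The constant $C_0$ is chosen last, and the exponents in the factors $L$ do not depend on it. Note that $k\beta^3=\eps^{3/2}$.

Partition $[0,1]$ into intervals so that the one containing $x$ has length between $c\,s(x)$ and $s(x)$, where
\[
s(x)=\frac1{100k}\min\Bigl\{k^{1/3},\ \max\bigl\{1,\sqrt{kx(1-x)}\bigr\}\Bigr\}.
\]
There are $O(k^{2/3})$ of them, and an interval of length $u/k$ meets $O(1+\sqrt u+uk^{-1/3})$ of them. A \emph{box} is a product of two of these intervals, and $\bx(R)$ is the number of boxes that meet $R$. Define the function $\theta$ to equal $(n|B|)^{-1/2}$ on each box $B$. Then $k^{2/3}/\sqrt n\lesssim\theta\lesssim\beta$.

Let $P$ be the orthogonal projection of $L^2([0,1]^2)$ onto the functions that, on each box, are polynomials of degree at most $M$ in each variable. By the Legendre expansion, its kernel is $\lesssim1/|B|$ in absolute value on $B\times B$, and zero between different boxes. The algorithm removes from the sample its smooth fluctuation
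\[
\zeta(z)=\int P(z,z')\,d\xi_0(z').
\]

\begin{lemma}[Steering]\label{lem:steering}
Assume \eqref{eq:disc}. By deleting and adding $\lesssim k^{2/3}\sqrt n$ points, we can obtain $n$ points with distinct coordinates whose empirical measure satisfies $\mu-\lambda=\xi_0-\zeta\lambda+\nu$, where for every rectangle $R$,
\[
|\nu(R)|\lesssim\frac{\bx(R)}n,\qquad|\mu-\mu_0|(R)\lesssim\int_R\theta+\frac1n,\qquad\mu(R)\leq2|R|+\frac Ln.
\]
\end{lemma}

\begin{proof}
Let $p$ be a polynomial of degree at most $M$ in each variable, and let $R$ be a rectangle inside a box $B$. Integration by parts, Markov's inequality for derivatives of polynomials, and \eqref{eq:disc} give $|\int_Rp\,d\xi_0|\lesssim\sqrt{|B|/n}\,\sup_B|p|$. This implies first $|\zeta|\lesssim\theta$, and then $|\int_R\zeta\,d\xi_0|\lesssim1/n$. Since $\int\zeta\,d\lambda=0$, the number $\bar\zeta=\int\zeta\,d\mu_0$ satisfies $|\bar\zeta|\lesssim k^{4/3}/n\lesssim\theta$.

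The weights $\bar\zeta-\zeta(z_t)$ sum to zero and have absolute value $\lesssim\theta(z_t)$, so they lie in $[-1,1]$. Round their positive and negative parts separately by \ref{T:BF}, applied to dyadic rectangles in rank coordinates. The rounding error on any rectangle is $\lesssim1$. Delete the points whose weight was rounded to $-1$. Next to each point whose weight was rounded to $1$, add a new point at a sufficiently small distance. Finally, add or delete $\lesssim1$ points to make the total $n$.

Then $\nu$ equals $-\zeta\xi_0+\bar\zeta\mu_0$ up to an error $\lesssim1/n$ on each rectangle. As $\bx(R)\geq k^{4/3}|R|$, the first bound follows. Also $|\mu-\mu_0|(R)\lesssim\int_R\theta\,d\mu_0+1/n$. Up to a constant factor, $\theta$ is constant on each of $O(\log^2n)$ rectangles that partition the square, so \eqref{eq:disc} gives the second bound. The third follows from the second and \eqref{eq:disc}. The number of changes is $\lesssim n\int\theta\lesssim k^{2/3}\sqrt n$.
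\end{proof}

\section{Revealing a Copy Scale by Scale}\label{sec:frames}

\subsection{Partial patterns and crowded copies}

A \emph{partial pattern} is a matching $A\subseteq[K_1]\times[K_2]$. A \emph{configuration} consists of coordinates $x_1<\dots<x_{K_1}$ and $y_1<\dots<y_{K_2}$ in $[0,1]$. Consider the product measure under which $(x_i,y_{i'})$ has law $\mu$ for each $(i,i')\in A$, and every unmatched coordinate is uniform. For a set $G$ of configurations, let $Z(A;G)$ be $K_1!K_2!$ times its measure. We omit $G$ when it is the set of all configurations. If $A$ is the graph of $\tau\in S_k$ and $\pi$ is the permutation determined by $\mu$, then
\begin{equation}\label{eq:Zcount}
Z(A)=\frac{(k!)^2\,\#\tau(\pi)}{n^k}=\bigl(1+O(\beta^2)\bigr)\frac{\#\tau(\pi)}{\binom nk/k!}.
\end{equation}

A configuration is \emph{$r$-crowded} if, on one of the axes, an interval of length $1/(100k)$ contains more than $r$ of its coordinates. Put $K=2k$. A partial pattern in $[K]\times[K]$ is \emph{spaced} if, on each axis, any $M^6$ consecutive indices include three consecutive unmatched ones.

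\begin{lemma}[Reduction to spaced patterns]\label{lem:reduction}
Suppose that every spaced $A'$ has a set $G$, containing all configurations that are not $3M$-crowded, with $|\log Z(A';G)|\lesssim\eps$. Then $|Z(A)-1|\lesssim\eps$ for all partial patterns with $K_1,K_2\leq k$.
\end{lemma}

\begin{proof}
Let $Z^*$ be the maximum of $Z(A)$ over partial patterns with $K_1,K_2\leq k$. We first bound the contribution of the event $x_{a+M+1}-x_a\leq1/(100k)$. Take in turn the matched pairs whose $x$-index lies strictly between $a$ and $a+M+1$. Given the other coordinates, such a point ranges over a rectangle $R$, and $\mu(R)\leq2|R|+L/n$. This bounds the integral by a sum of two terms. In one, the two coordinates become unmatched at the cost of a factor $2$. In the other, they are erased with a factor $L/n$.

Consider a resulting term with $r$ erasures. The other $M-r$ coordinates between $x_a$ and $x_{a+M+1}$ integrate to at most $(100k)^{r-M}$, and a partial pattern with $K_1-M$ and $K_2-r$ indices remains. There are at most $2^M$ terms, so the event contributes at most
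\[
4^M\max_r\,(L/n)^r(100k)^{r-M}k^{M+r}Z^*\leq25^{-M}Z^*.
\]
Summing over $a$ and both axes, the $(M+1)$-crowded configurations contribute a negligible multiple of $Z^*$.

Now add independent uniform unmatched coordinates until each axis has $K$, and sort them. This expresses $Z(A)$ as the average of $Z(A')$ over uniformly random interleavings $A'$ of the old and new indices. Such an $A'$ is spaced except with negligible probability, so $Z(A)\geq1-L\eps$.

For the upper bound, fix an old configuration that is not $(M+1)$-crowded. Except with negligible probability, the enlarged one is not $3M$-crowded, and then any $M^6$ consecutive coordinates span a length at least $cM^5/k$. Any interval of that length contains $cM^5$ disjoint intervals of length $c/(Mk)$ without old coordinates. Each of these receives at least three new coordinates with probability at least $cM^{-3}$, and these events are negatively associated. Thus $A'$ is also spaced, except with negligible probability. Integrating over the old configuration gives $Z^*\leq1+L\eps+O(e^{-cM})Z^*$, and hence $Z^*\leq1+L\eps$.
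\end{proof}

\subsection{Separators and frames}

Fix a spaced $A$. We choose nested sets of \emph{separator} indices on the two axes, in stages $\ell=0,\dots,h$. At stage $0$ the separators are $0$ and $K+1$, with coordinates $0$ and $1$. Two consecutive separators bound a \emph{block}. Its \emph{size} is the difference of their indices, and its \emph{length} is the difference of their coordinates. A pair $e\in A$ lies in one block on each axis.

Run through the thresholds $d=(3/4)^r(K+1)$ for $r=1,2,\dots$, stopping after the first one that is at most $M^7$. For each threshold take two steps, one on each axis. In a step, split every block of size greater than $d$ at an index in its middle half which is unmatched and has two unmatched neighbours. Choose this index uniformly, and independently for different blocks. Let $d_\ell$ be the threshold used to reach stage $\ell$, with $d_0=K+1$. Then $h=O(\log n)$, and all stage-$\ell$ blocks have size $\asymp d_\ell$.

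For $e=(i,i')\in A$, put
\[
\omega_\ell(e)=\frac1{\operatorname{dist}_\ell(i)}+\frac1{\operatorname{dist}_\ell(i')},
\]
where $\operatorname{dist}_\ell$ is the distance in indices to the nearest stage-$\ell$ separator on the relevant axis.

\begin{lemma}[Few points lie near separators]\label{lem:tree}
The separators can be chosen so that $\sum_{e\in I}\omega_\ell(e)\lesssim1$ for every $\ell$ and every stage-$\ell$ block $I$.
\end{lemma}

\begin{proof}
The distances on the axis of $I$ give a harmonic sum. For the other axis, fix an interval $I$ of $O(d_\ell)$ indices, say on the $x$-axis. For an unmatched $y$-index $s$, put $f(s)=\sum_{(i,i')\in A,\,i\in I}1/|i'-s|$. Then $f\lesssim1$ and $\sum_sf(s)\lesssim d_\ell$. In each step up to stage $\ell$, a given index is chosen with probability $\lesssim1/d_\ell$, since $A$ is spaced. By Chernoff's bound, the sum of $f$ over the separators chosen in that step is $\lesssim1$, except with negligible probability. A union bound over steps and intervals finishes the proof.
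\end{proof}

Fix such a choice. From now on $\E$ treats $x$ and $y$ as independent vectors of uniform order statistics, with the sample held fixed. The \emph{frame} $F_\ell$ is the list of coordinates of the stage-$\ell$ separators. Given $F_\ell$, different blocks contain independent uniform order statistics. Call $F_\ell$ \emph{regular} if each of its blocks satisfies
\[
\text{length}\geq\left(1-\frac1h\right)^\ell\frac{\text{size}}{1000Mk}.
\]
Let $G$ be the event that all frames are regular. It contains every configuration that is not $3M$-crowded.

A block is split in a Beta-distributed ratio with both parameters at least $cM^7$. Hence, given a regular $F_\ell$, all later frames are regular except with probability $e^{-M^5}$, and every fixed negative moment of a later block length is $n^{O(1)}$. The densities and statistics that we average in the following sections are bounded by fixed powers of $n$ and of the inverse block lengths. By Cauchy--Schwarz, irregular frames contribute negligibly to their conditional expectations. We use this without further comment.

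\subsection{Conditional densities}

Let $\varphi_{e,\ell}$ be the density of $(x_i,y_{i'})$ given $F_\ell$, where $e=(i,i')$. It is a martingale in $\ell$. Put $\Phi_\ell=\sum_e\varphi_{e,\ell}$.

\begin{lemma}[Density estimates]\label{lem:density}
On a regular frame $F_\ell$, omitting the index $\ell$, we have:
\begin{enumerate}[label=(\alph*)]
\item $\|\varphi_e\|_\infty\lesssim k^2\omega(e)$, $\ \int\varphi_e\Phi\lesssim k^2\sqrt{\omega(e)}$, and $\|\sum_ec_e\varphi_e\|_2^2\lesssim k^2\sum_ec_e^2\sqrt{\omega(e)}$ for all real $c_e$.
\item $|\ip\nu{\varphi_e}|\lesssim\beta^2\sqrt{\omega(e)}$.
\item $\|P\Phi\|_2^2/n\lesssim\eps$.
\item $\|(1-P)\varphi_e\|_\infty$ is negligible if $\ell=0$ or $\omega(e)\leq M^{-4}k^{-2/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\varphi_e=f_i\otimes f_{i'}$, with scaled Beta densities as factors. They are unimodal and satisfy $\sup f_i\lesssim k/\sqrt{\operatorname{dist}(i)}$. The densities of all indices in a block sum to a constant $\lesssim k$ on that block. This gives the first two bounds in (a). The third follows from the second and $2c_ec_{e'}\leq c_e^2+c_{e'}^2$.

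For (b), write $\varphi_e$ as an integral of indicators of products of level sets, and apply Lemma~\ref{lem:steering}. One axis contributes at most a constant times
\[
\int_0^{\sup f_i}\Bigl(1+\sqrt{k|\{f_i>s\}|}+k^{2/3}|\{f_i>s\}|\Bigr)ds\lesssim k\operatorname{dist}(i)^{-1/4}.
\]
Multiplying the two contributions and dividing by $n$ gives (b).

For (c), we have $\|P\Phi\|_2^2\lesssim\sum_B(\int_B\Phi)^2/|B|$. Both marginals of $\Phi$ are $\lesssim k$, so each row of boxes contributes $\lesssim k^2$. There are $O(k^{2/3})$ rows.

For (d), let $f$ be the $\mathrm{Beta}(a,b)$ density on $[0,1]$, and put $m=a+b$. As a polynomial it satisfies $|f(w)|\leq m(|w|+|1-w|)^{m-2}$. This is at most $Cm$ in the complex disc of radius $\max\{\sqrt{t(1-t)/m},1/m\}$ about any $t\in[0,1]$. In the disc of half this radius, the Taylor polynomial of degree $M$ therefore has negligible error. If $\ell=0$, each interval of our partition lies in such a smaller disc, by the choice of $s(x)$.

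In the other case $a,b\geq M^4k^{2/3}$, and $f(t)$ is negligible unless $t\geq a/(10m)$ and $1-t\geq b/(10m)$. About any such $t$, the rescaled disc has radius at least $cMk^{-2/3}$, and its real points lie in the block. Hence in both cases $\varphi_e$ is within a negligible uniform distance of the range of $P$. Since $P$ has norm $\lesssim1$ on $L^\infty$, this proves (d).
\end{proof}

\section{Uniform Control of the Sample}\label{sec:uniform}

Each test function in Lemmas~\ref{lem:terms} and~\ref{lem:rip} is specified by a bounded number of indices and by the coordinates of a bounded number of separators. On regular frames it is $n^{O(1)}$-Lipschitz in these coordinates. Here we use that the neighbours of a chosen separator are unmatched, so that the densities vanish at the movable endpoints. It therefore suffices to treat a net of $n^{O(1)}$ functions. The resulting estimates hold simultaneously for all spaced patterns, all separators, and all regular frames.

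\subsection{First- and second-order terms}

Put
\[
X_{e,\ell}=\ip{\xi_0}{(1-P)\varphi_{e,\ell}},\qquad H_\ell=\sum_eX_{e,\ell},\qquad W_\ell=\frac{\|\Phi_\ell\|_2^2}n.
\]
By Lemma~\ref{lem:steering}, $\ip{\mu-\lambda}{\varphi_{e,\ell}}=X_{e,\ell}+\ip\nu{\varphi_{e,\ell}}$. By Lemma~\ref{lem:density}(c), on a regular frame,
\begin{equation}\label{eq:annealed}
\E_zH_\ell^2=W_\ell+O(L\eps).
\end{equation}

Write $e\sim e'$ if $e\neq e'$ share a stage-$h$ block on some axis. This graph has degrees $\lesssim1$. Let $\varphi_{ee'}$ be the joint density of the two points given $F_h$, taken to be zero when they share a coordinate. Define
\begin{equation}\label{eq:Psi}
\Psi=\sum_{\{e,e'\}}\varphi_{ee'}-\tfrac12\Phi_h\otimes\Phi_h,
\end{equation}
and
\[
U_h=\sum_e\ip\nu{\varphi_{e,h}}+\ip{\xi_0\otimes\xi_0}\Psi-\E_z\ip{\xi_0\otimes\xi_0}\Psi,\qquad U_\ell=\E[U_h\mid F_\ell].
\]
In the quadratic form defined by $\Psi$, the terms of distinct non-adjacent $e,e'$ cancel.

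\begin{lemma}[Individual terms]\label{lem:terms}
Except with negligible probability, the following holds on all regular frames. We have $|X_{e,\ell}|\lesssim\beta\sqrt{\omega_\ell(e)}$. Moreover, $U_\ell$ is a sum of terms indexed by pairs with $e=e'$ or $e\sim e'$. Each term depends only on the blocks containing $e$ and $e'$, and has absolute value $\lesssim\beta^2\min\{\omega_\ell(e),\omega_\ell(e')\}^{1/2}$.
\end{lemma}

\begin{proof}
Both the supremum and the squared $L^2$ norm of $(1-P)\varphi_{e,\ell}$ are $\lesssim k^2\omega_\ell(e)$. So the first claim is Bernstein's inequality. The terms involving $\nu$ are covered by Lemma~\ref{lem:density}(b).

Let $\psi$ be $\varphi_{ee'}$ or $\varphi_{e,h}\otimes\varphi_{e',h}$, and let $I,J$ be the stage-$h$ blocks of $e$. On a regular $F_h$,
\[
\psi(z,z')\lesssim k^2\sum_{i\in I,\,i'\in J}(f_i\otimes f_{i'})(z).
\]
These blocks have size $\lesssim1$, so $\bar\psi=\E[\psi\mid F_\ell]$ satisfies $\|\bar\psi\|_\infty\lesssim k^4\omega_\ell(e)$. The same holds with $e'$ in place of $e$. Also, $\bar\psi$ is a probability density whose marginals, and whose integral along the diagonal, are $\lesssim k^2$. The claim now follows from \ref{T:GLZ}.
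\end{proof}

\subsection{A restricted isometry estimate}

Fix independent exponential variables, one for each gap between consecutive indices on each axis. Given any frame, we generate the coordinates inside its blocks from normalized partial sums of these variables. Let $\mathcal H$ be the $L^2$ space of the exponential variables. For $\ell\leq j<h$ and a regular value $F$ of $F_\ell$, the function
\[
g_e^F=(1-P)(\varphi_{e,j+1}-\varphi_{e,j})
\]
is then a map from $[0,1]^2$ to $\mathcal H$ with integral zero. Call it an \emph{atom}, of \emph{weight} $\beta\sqrt{\omega_\ell(e)}$. For a formal linear combination $g$ of atoms, let $b(g)$ be the sum of the absolute values of the coefficients times the weights. Put $N(g)=\|\ip{\xi_0}g\|_{\mathcal H}$ and $a(g)=(\E_zN(g)^2)^{1/2}$.

\begin{lemma}[Restricted isometry]\label{lem:rip}
With probability $1-O(1/\log n)$, every linear combination $g$ of atoms satisfies $|N(g)-a(g)|\lesssim b(g)$.
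\end{lemma}

\begin{proof}
Define $A_g:\mathbb R^n\to\mathcal H$ by $A_gv=\frac1n\sum_tv_tg(z_t)$. We first show that, under \eqref{eq:disc}, the operator norm of $A_g$ is $\lesssim b(g)$. It suffices to treat an atom. When the blocks of $e$ at stages $j$ and $j+1$ are regular, integrating \eqref{eq:disc} over level sets and using the bound on the kernel of $P$ gives $\frac1n\sum_t|g(z_t)|\lesssim1$. Also,
\[
\frac1n\E|g(z)|\lesssim\frac{\|\varphi_{e,\ell}\|_\infty}n\lesssim\beta^2\omega_\ell(e)\qquad\text{for every }z.
\]
Schur's test gives the required norm. The irregular event changes the operator negligibly. Without \eqref{eq:disc}, the norm is still at most $n^{O(1)}b(g)$.

After passing to the net, $\{A_g:b(g)\leq1\}$ is the symmetric convex hull of $n^{O(1)}$ matrices with $n^{O(1)}$ rows. Let $m$ be their largest operator norm. Approximate a convex combination by the average of $r$ independent samples from it. By the noncommutative Khintchine inequality, the expected error is $\lesssim m/\sqrt r$. Hence $\log\mathcal N(u)\lesssim m^2/u^2$. Using the volumetric bound for $u<mn^{-C}$, we find that the entropy integral satisfies $\gamma\lesssim m$. In particular, $\E_z\gamma^2\lesssim1$.

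Fix $r\geq1$, and take all suprema over $g$ with $b(g)\leq1$ and $a(g)\leq r$. We claim that
\begin{equation}\label{eq:peel}
\E_z\sup|N(g)^2-a(g)^2|\lesssim r.
\end{equation}
The diagonal part of $N(g)^2=n^{-2}\sum_{t,t'}\ip{g(z_t)}{g(z_{t'})}$ is $\|A_g\|_F^2$, whose mean is $a(g)^2$. Put $d_F=\sup\|A_g\|_F$. For two matrices $A,A'$ of the family, the vectors of squared column norms are within Euclidean distance $2d_F\|A-A'\|$. Symmetrization and Dudley's bound therefore give
\[
\E_z\sup\bigl|\|A_g\|_F^2-a(g)^2\bigr|\leq C\,\E_z[d_F\gamma]\lesssim(\E_zd_F^2)^{1/2}.
\]
It follows that $\E_zd_F^2\lesssim r^2$, and that the diagonal contributes $\lesssim r$.

By decoupling~\cite[Theorem 3.1.1]{dlPG99} and symmetrization, the off-diagonal part contributes at most $C\,\E\sup|\ip{A_g\chi}{A'_g\chi'}|$. Here $A'_g$ is built from an independent sample, and $\chi,\chi'$ are independent sign vectors. The terms $t=t'$ may be restored at the cost of a factor $2$, since they form the conditional expectation given the products $\chi_t\chi'_t$. Write the inner product as $\frac14(\|A_g\chi+A_g'\chi'\|^2-\|A_g\chi-A_g'\chi'\|^2)$, and apply \ref{T:KMR} to the matrices $(A_g\ A'_g)$. The result is again $\lesssim r$, which proves \eqref{eq:peel}.

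Only $O(\log n)$ dyadic values of $r$ are relevant. By Markov's inequality, with probability $1-O(1/\log n)$ we have $|N(g)^2-a(g)^2|\lesssim a(g)+1$ whenever $b(g)\leq1$. This implies the lemma.
\end{proof}

From now on we fix a sample that satisfies \eqref{eq:disc} and the conclusions of Lemmas~\ref{lem:terms} and~\ref{lem:rip}.

\subsection{Control of the conditional variances}

For $0\leq j<h$, put
\[
\delta_j=\beta\sqrt{\min\{d_j,k^{2/3}\}},\qquad\eta_j=\frac{\delta_j}{\sqrt\eps},\qquad q_j=\frac{\beta\delta_jk}{d_j}.
\]
The sequence $\eta_j$ is nonincreasing, and
\begin{equation}\label{eq:budget}
k^{-1/3}\leq\eta_j\leq1,\qquad\eta_jq_j\leq\eps.
\end{equation}
We will see that $q_j$ bounds the typical variance of the step from stage $j$ to stage $j+1$. So $\eta_j$ is the relative error in that variance which we can afford.

Call $e$ \emph{active} in this step if $\omega_{j+1}(e)>M^{-4}k^{-2/3}$. By Lemma~\ref{lem:density}(d), the other pairs contribute negligibly to $H_{j+1}-H_j$. By Lemma~\ref{lem:tree}, a stage-$j$ block on either axis contains $\lesssim\min\{d_j,k^{2/3}\}$ active pairs. By Cauchy--Schwarz, every such block $\alpha$ satisfies
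\begin{equation}\label{eq:active}
\beta\sum_{e\in\alpha\text{ active}}\sqrt{\omega_{j+1}(e)}\lesssim\delta_j.
\end{equation}
Given $F_j$, the increment $H_{j+1}-H_j$ is a sum of independent centered terms, one for each block $\alpha$ being split. On regular frames, each has absolute value $\lesssim\delta_j$, by Lemma~\ref{lem:terms} and \eqref{eq:active}.

For $\ell\leq j$, a regular value $F$ of $F_\ell$, and coefficients $c=(c_e)$, consider the family
\[
g^F(c)=\Bigl(\sum_{e\in\alpha\text{ active}}c_eg_e^F\Bigr)_\alpha,
\]
indexed by the blocks being split. Extend $N,a,b$ to families by taking the $\ell^2$ norm over $\alpha$. Then $|N-a|\lesssim b$ still holds. Define
\[
Q_{j,\ell}=N(g^F(1))^2,\qquad\bar Q_{j,\ell}=Q_{j,\ell}-a(g^F(1))^2.
\]
Up to a negligible error, $Q_{j,\ell}=\E[(H_{j+1}-H_j)^2\mid F_\ell]$. Both $Q_{j,\ell}$ and $\bar Q_{j,\ell}$ are martingales in $\ell$. Cauchy--Schwarz and Lemma~\ref{lem:density}(a) give
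\[
b(g^F(c))^2\lesssim\delta_j^2\sum_ec_e^2\,\omega_\ell(e),\qquad a(g^F(c))^2\lesssim\beta^2\sum_{e\text{ active}}c_e^2\sqrt{\omega_{j+1}(e)}.
\]
We need two cases, which follow from Lemma~\ref{lem:tree} and \eqref{eq:active}. For $c=1$,
\begin{equation}\label{eq:ones}
b^2\lesssim\delta_j^2k/d_\ell,\qquad a^2\lesssim q_j.
\end{equation}
If instead $c$ equals $c_I$ on each block $I$ of stage $\ell-1$ on one axis, and $\sum_Ic_I^2\leq1$, then
\begin{equation}\label{eq:unit}
b^2\lesssim\delta_j^2,\qquad a^2\lesssim q_jd_\ell/k.
\end{equation}
By \eqref{eq:ones}, we may fix $L_0\lesssim1$ such that
\[
R_{j,\ell}:=\bar Q_{j,\ell}+L_0q_j\geq Q_{j,\ell}+q_j
\]
on all regular frames.

Given a regular $F_\ell$, write $\E^\circ$ for expectation over $F_{\ell+1}$ conditioned to be regular. The coordinates $u=(u_I)$ of the new separators are still independent under $\E^\circ$.

\begin{lemma}[Concentration of conditional variances]\label{lem:variance}
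Let $\ell<j$, and let $F_\ell$ be regular. For $|t|\leq1/(L\delta_j^2)$, with a suitable $L$,
\[
\psi(t):=\log\E^\circ\exp\bigl(t(\bar Q_{j,\ell+1}-\E^\circ\bar Q_{j,\ell+1})\bigr)\lesssim t^2\delta_j^2R_{j,\ell}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the symmetric bilinear form with $\mathcal C(g,g)=N(g)^2-a(g)^2$. Then $|\mathcal C(g,g)|\lesssim b(a+b)$. Use primes for the seminorms of a second family $g'$. Polarizing with $sg\pm g'/s$ and optimizing over $s$ gives $|\mathcal C(g,g')|\lesssim ba'+ab'+bb'$. We also have $|\mathcal C(g,g')|\leq NN'+aa'\lesssim(a+b)N'+aa'$. Using the first bound when $b'\leq N'+a'$, and the second otherwise, we get
\begin{equation}\label{eq:bilinear}
|\mathcal C(g,g')|\lesssim b(N'+a')+ab'.
\end{equation}

We now symmetrize, in the spirit of the Maurey--Pisier argument. Let $u'$ be an independent copy of $u$, and abbreviate $\bar Q=\bar Q_{j,\ell+1}$ and $R=R_{j,\ell+1}$. Put $g'=g^u(1)+g^{u'}(1)$ and $g_I=g^u(\one_I)-g^{u'}(\one_I)$. Then
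\[
\bar Q(u)-\bar Q(u')=\sum_I\mathcal C(g_I,g').
\]
Exchanging $u_I$ and $u_I'$ changes the sign of $g_I$, and preserves $g'$ and the other $g_{I'}$. Apply \eqref{eq:bilinear} to $g=\sum_Ic_Ig_I$, using \eqref{eq:ones} and \eqref{eq:unit}, and maximize over unit vectors $(c_I)$. This gives
\[
\sum_I\mathcal C(g_I,g')^2\lesssim\delta_j^2\bigl(R(u)+R(u')\bigr).
\]
Jensen's inequality and Hoeffding's lemma for random signs now yield
\[
\psi(t)\leq2\psi(s)+2s\,\E^\circ R,\qquad s=Lt^2\delta_j^2.
\]
In the stated range $s\leq|t|/4$, so convexity gives $\psi(s)\leq\psi(|t|)/4$. Treating $t>0$ first and then $t<0$, we obtain $\psi(t)\leq4s\,\E^\circ R\lesssim t^2\delta_j^2R_{j,\ell}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:steer}}\label{sec:upper}

For $S\subseteq A$, let $\varphi_S$ be the joint density of the points of $S$ given $F_h$, defined with strict inequalities. Put
\[
Z_h=\ip{\mu^{\otimes A}}{\varphi_A},\qquad Z_\ell=\E\bigl[Z_{\ell+1}\one_{\{F_{\ell+1}\text{ regular}\}}\mid F_\ell\bigr].
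\]
The separators are unmatched, so $Z_0=Z(A;G)$.

\subsection{The finest scale}

\begin{lemma}[Second-order expansion]\label{lem:base}
On a regular $F_h$, we have $|\log Z_h-(H_h+U_h-W_h/2)|\lesssim\eps$.
\end{lemma}

\begin{proof}
Let $R_e$ be the rectangle formed by the two blocks of $e$, so that $|R_e|\gtrsim k^{-2}$. Let $\theta_e$ be the average of $\theta$ on $R_e$, and put $\xi_1=\mu-\mu_0$. We claim that, for any $S\subseteq A$ and any $\iota\in\{0,1\}^S$,
\begin{equation}\label{eq:moment}
\Bigl|\Bigl\langle\bigotimes_{e\in S}\xi_{\iota_e},\varphi_S\Bigr\rangle\Bigr|\leq\prod_{\iota_e=0}L\beta\prod_{\iota_e=1}L(\theta_e+\beta^2).
\end{equation}
In a block with $t$ interior indices, $r$ of which belong to $S$, the joint density of these $r$ coordinates equals $\frac{t!}{(t-r)!}(\text{length})^{-r}$ times a probability. This is the probability that $t-r$ uniform order statistics interleave with them as prescribed. The product of the prefactors is at most $\prod_{e\in S}L/|R_e|$. Once these auxiliary order statistics are fixed, we must integrate the indicator of the following event: each point lies in a sub-rectangle of its $R_e$, and at most $2|S|$ strict inequalities between coordinates hold.

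In each factor $\xi_0=\mu_0-\lambda$, replace $\lambda$ by the uniform measure $\lambda'$ on a grid of mesh $n^{-2}$, with independent uniform shifts for different factors. On average this does not change the integral. Only $n^{O(1)}$ coordinates now occur, and we arrange them in a binary tree of depth $O(\log n)$. The indicator of $x<x'$ is the sum over nodes of the indicator that $x$ lies in the left child and $x'$ in the right child.

Fix the depth of the node for each inequality, in at most $L^{|S|}$ ways. Each node index then occurs in exactly two factors, and within one factor distinct indices give disjoint rectangles. By \ref{T:Fin}, it remains to bound $(\sum_{R'}\xi_{\iota_e}(R')^2)^{1/2}$ for disjoint rectangles $R'\subseteq R_e$. By \eqref{eq:disc}, we have $(\mu_0-\lambda')(R')^2\lesssim(\mu_0+\lambda')(R')/n$, whether or not $R'$ contains a sample point. So for $\iota_e=0$ the bound is $\lesssim\sqrt{|R_e|/n}\lesssim\beta|R_e|$. For $\iota_e=1$ it is at most $|\xi_1|(R_e)\lesssim(\theta_e+\beta^2)|R_e|$. This proves \eqref{eq:moment}.

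Put $\xi=\xi_0+\xi_1$ and $m(S)=\ip{\xi^{\otimes S}}{\varphi_S}$. Then $Z_h=\sum_Sm(S)$ and $|m(S)|\leq(L\beta)^{|S|}$. Also, $m$ is multiplicative over the components of $\sim$. By \ref{T:KP}, the polynomial $\sum_Sm(S)w^{|S|}$, of degree at most $k$, has all its inverse roots of modulus $\lesssim\beta$. Expanding the logarithm of each linear factor to second order gives
\[
\log Z_h=\sum_e\ip\xi{\varphi_{e,h}}+\ip{\xi\otimes\xi}\Psi+O(Lk\beta^3).
\]

By \eqref{eq:moment}, replacing $\xi$ by $\xi_0$ in the quadratic term costs $\lesssim\beta\sum_e(\theta_e+\beta^2)$. On a box with sides $w,w'$ we have $\theta\leq n^{-1/2}(1/w+1/w')$. Both marginals of $\sum_e\one_{R_e}/|R_e|$ are $\lesssim k$, so $\sum_e\theta_e\lesssim\beta k^{2/3}$. The cost is therefore $\lesssim\eps$. Finally, $\varphi_{ee'}$ vanishes on the diagonal, so \eqref{eq:Psi} gives
\[
\E_z\ip{\xi_0\otimes\xi_0}\Psi=\frac1n\Bigl(\int\Psi(z,z)\,dz-\iint\Psi\Bigr)=-\frac{W_h}2+\frac{|A|}{2n}.
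\]
The lemma follows from the definitions of $H_h$ and $U_h$.
\end{proof}

\subsection{Combining the scales}

Put
\[
V_\ell=H_\ell+U_\ell-\frac{W_\ell}2+\frac12\sum_{j=\ell}^{h-1}\bar Q_{j,\ell},\qquad\mathcal E_\ell=\eps+\sum_{j=\ell}^{h-1}\eta_jR_{j,\ell}.
\]

\begin{lemma}[Induction over scales]\label{lem:induction}
There is $L_1\lesssim1$ such that, on every regular frame $F_\ell$,
\[
|\log Z_\ell-V_\ell|\leq(h-\ell+1)L_1\mathcal E_\ell.
\]
\end{lemma}

\begin{proof}
The case $\ell=h$ is Lemma~\ref{lem:base}. Assume the claim for $\ell+1$, and fix a regular $F_\ell$. Up to a negligible error, $\log Z_\ell$ lies between the two values of $\log\E^\circ\exp(H_{\ell+1}+T)$, where
\[
T=V_{\ell+1}-H_{\ell+1}\pm(h-\ell)L_1\mathcal E_{\ell+1}.
\]
Let $\tilde H$ and $\tilde T$ be $H_{\ell+1}$ and $T$ centered under $\E^\circ$. Write $\Lambda(Y)=\log\E^\circ e^Y$ and $\eta=\eta_\ell/2$. Two applications of H\"older's inequality give
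\begin{equation}\label{eq:holder}
\frac{\Lambda((1-\eta)\tilde H)-\eta\Lambda(-(1-\eta)\tilde T/\eta)}{1-\eta}\leq\Lambda(\tilde H+\tilde T)\leq(1-\eta)\Lambda\Bigl(\frac{\tilde H}{1-\eta}\Bigr)+\eta\Lambda\Bigl(\frac{\tilde T}\eta\Bigr).
\end{equation}

The variable $\tilde H$ is a sum of independent centered terms bounded by $L\delta_\ell\leq\eta$. So for $|t|\leq2$, up to a negligible error,
\[
\Lambda(t\tilde H)=\tfrac12t^2(1+O(\eta))\,Q_{\ell,\ell}.
\]

Up to a constant, $T$ is the sum of $U_{\ell+1}-W_{\ell+1}/2$ and of the variables $\bar Q_{j,\ell+1}$ with coefficients $\lesssim L_1$ in absolute value. By Lemmas~\ref{lem:density}(a) and~\ref{lem:terms}, changing $u_I$ changes the first of these by
\[
\lesssim\beta^2\sum_{e\in I}\sqrt{\omega_{\ell+1}(e)}\lesssim\beta^2\sqrt{d_\ell}.
\]
There are $O(k/d_\ell)$ blocks. Apply the bounded differences inequality to this summand and Lemma~\ref{lem:variance} to the others, and combine the $O(\log n)$ bounds by H\"older's inequality. Since $\delta_j^2=\eps\eta_j^2$ and $\eta_j\leq\eta_\ell$, Lemma~\ref{lem:variance} applies throughout the range $|t|\leq1/\eta$. In this range we obtain
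\[
\eta\Lambda(t\tilde T)\lesssim\frac1\eta\Bigl(\beta^4k+L_1^2\sum_{j>\ell}\delta_j^2R_{j,\ell}\Bigr)\lesssim\eps^2+L_1^2\eps\sum_{j>\ell}\eta_jR_{j,\ell}.
\]
By \eqref{eq:standing}, the left side is at most $\mathcal E_\ell$. As $Q_{\ell,\ell}\leq R_{\ell,\ell}$, inequality \eqref{eq:holder} becomes
\[
\Lambda(\tilde H+\tilde T)=\tfrac12Q_{\ell,\ell}+O(\mathcal E_\ell).
\]

By \eqref{eq:annealed} and the orthogonality of martingale increments,
\[
Q_{\ell,\ell}=\bar Q_{\ell,\ell}+\E[W_{\ell+1}\mid F_\ell]-W_\ell+O(L\eps).
\]
Now add back the means, using that $H$, $U$ and $\bar Q_{j,\cdot}$ are martingales. We get
\[
|\log Z_\ell-V_\ell|\leq(h-\ell)L_1\mathcal E_\ell+O(\mathcal E_\ell+L\eps),
\]
where the last term does not depend on $L_1$. A sufficiently large $L_1$ closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:steer}]
By Lemma~\ref{lem:compare}, we may replace $k$ by $\max\{k,\lceil\log^{C_0}n\rceil\}$, at the cost of increasing $C$. Then \eqref{eq:standing} holds. With probability $1-O(1/\log n)$ the sample has all the properties used above.

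Consider stage $0$. The term $H_0$ is negligible by Lemma~\ref{lem:density}(d). We have $|U_0|+W_0\lesssim\beta^2\sum_e\sqrt{\omega_0(e)}\lesssim\beta^2\sqrt k\leq\eps$. Since $d_0\asymp k$, Lemma~\ref{lem:rip}, \eqref{eq:budget} and \eqref{eq:ones} give
\[
|\bar Q_{j,0}|\lesssim\delta_j(\sqrt{q_j}+\delta_j)\lesssim\eps.
\]
Hence $|V_0|+\mathcal E_0\lesssim\eps$, and Lemma~\ref{lem:induction} gives $|\log Z(A;G)|\lesssim\eps$ for every spaced $A$. By Lemma~\ref{lem:reduction} and \eqref{eq:Zcount}, the steered permutation has $\Delta_k(\pi)\lesssim\eps$. Lemma~\ref{lem:steering} bounds the number of changes.
\end{proof}

This also proves the upper bound in Theorem~\ref{thm:main}.

\section{Proving the Lower Bound in Theorem~\ref{thm:main}}\label{sec:lower}

The notation of this section is independent of Sections~\ref{sec:steering}--\ref{sec:upper}. By \eqref{eq:BLL} and Lemma~\ref{lem:compare}, we may assume that $n$ is large and that $k$ exceeds a large power of $\log n$. Fix $\pi\in S_n$ with $\Delta_k(\pi)\leq1$.

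Let $\Gamma$ be a sufficiently large fixed power of $M$. For an integer $m$, put
\[
N=\Gamma m,\quad t=20000N,\quad d=2tN,\quad K=m(3d+1)-1,\quad\eta=\frac{K^3}{n\sqrt d}.
\]
Then $t=100\sqrt d$ and $\eta\asymp K^{8/3}/(\Gamma^{1/3}n)$. Choose $m$ maximal subject to $K\leq k/100$ and $\eta\leq c_0$, where $c_0$ is a small absolute constant. Then $m\geq M$ and
\[
\eta\asymp\min\Bigl\{1,\ \frac{k^{8/3}}{\Gamma^{1/3}n}\Bigr\}.
\]
It suffices to prove that $\Delta_k(\pi)\geq c\eta$. Note that $K^2/n\leq c_0$.

\subsection{A family of statistics}

For $s\in\{0,1\}^N$, define $\sigma^s\in S_d$ by cutting $[d]$ into $N$ runs of length $2t$. The $r$th run is fixed if $s_r=0$, and its two halves are exchanged if $s_r=1$.

Call the multiples of $3d+1$ \emph{separators}. They cut $[K]$ into $m$ \emph{sections} of $3d$ indices, and the middle $d$ indices of a section form its \emph{core}. Let $x,y$ be increasing sequences of length $K$ in $[n]$, extended by $0$ and $n+1$ at the indices $0$ and $K+1$. For $\mathbf s=(s^1,\dots,s^m)$, call $(x,y)$ \emph{valid} if, for every $p\in[m]$,
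\[
\pi(x_{o+i})=y_{o+\sigma^{s^p}(i)}\quad\text{for all }i\in[d],\qquad\text{where }o=(p-1)(3d+1)+d.
\]

Let $(x,x')$ be a uniform pair of increasing sequences that agree at the separators, and let $(y,y')$ be an independent such pair. The \emph{frame} $F$ records the values at the separators. Given $F$, the pairs $(x,y)$ and $(x',y')$ are independent uniform completions. Put
\[
Z_{\mathbf s}(F)=(n)_{md}\,\Prob\bigl((x,y)\text{ is valid}\mid F\bigr),
\]
where $(n)_r$ is the falling factorial. This has mean $1$ when $\pi$ is replaced by $\Pi_n$. Norms and inner products are taken in $L^2$ of the frame. We write $\E_\Pi$ for their averages with $\Pi_n$ in place of $\pi$.

Up to a factor independent of $\pi$, the inner product $\ip{Z_{\mathbf s}}{Z_{\mathbf s'}}$ counts the quadruples $(x,y,x',y')$ in which both pairs are valid. Each position and each value names an entry of $\pi$. So this inner product is a positive statistic of order $4K$.

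Call $F$ \emph{typical} if, on both axes and for every $p$, the $p$th separator lies within $3Mn/\sqrt K$ of $pn/m$, and the $p$th section has length within $3M\sqrt d\,n/K$ of $n/m$.

\begin{lemma}[Second moments]\label{lem:second}
The frame is typical with probability at least $1/2$. Every $\mathbf s$ satisfies $\E_\Pi\|Z_{\mathbf s}\|^2\leq16$ and, for the permutation $\pi$, $\|Z_{\mathbf s}\one_{\{F\text{ atypical}\}}\|^2\leq4n^{-5}$. The same bounds hold if the constraints of one section are omitted and $(n)_{md}$ is replaced by $(n)_{(m-1)d}$.
\end{lemma}

\begin{proof}
Let $T$ be a set of $r$ pairs $(i,i')$, each within one section. Let $p(T)$ be the probability that $x_i=x'_{i'}$ for all of them. Sort $x$ and $x'$ together, placing $x$ first in a tie. This gives a shuffle in each section, and a weakly increasing sequence of length $K_2=m(6d+1)-1$. Let $w(T)$ be the fraction of shuffles in which $i$ immediately precedes $i'$ for every pair in $T$. Counting weakly increasing sequences, and comparing with the pairs that have no ties, gives
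\[
p(T)\leq w(T)\binom{n+K_2}{K_2-r}\Big/\binom n{K_2}\leq2(2K/n)^rw(T).
\]
As $\sum_{|T|=r}w(T)\leq K^r$, the probability of at least $r$ ties is at most $2^{1-r}$.

Now restrict $T$ to core indices, and first consider a single section. A shuffle is a lattice path from $(0,0)$ to $(3d,3d)$, and $T$ requires it to visit $r$ given points during its first $4d$ steps. These steps have bounded density with respect to a simple random walk. Two independent walks from a common point meet at time $u$ with probability at most $u^{-1/2}$. Hence, for one section,
\[
\sum_{|T|=r}w(T)^2\leq\Bigl(C\sum_{u\leq4d}u^{-1/2}\Bigr)^r\leq(C\sqrt d)^r.
\]
Multiplying over the sections and using $mK^2\sqrt d/n\leq\eta\leq c_0$, we get
\begin{equation}\label{eq:overlap}
\sum_T(2n)^{|T|}p(T)^2\leq4e^{C\eta}\leq8.
\end{equation}

Suppose that the core ties of $(x,x')$ are exactly $T$. Both pairs can be valid only if $(y,y')$ has the ties $\sigma T$, the image of $T$ under the permutations $\sigma^{s^p}$. The probability over $\Pi_n$ that both are valid is then at most $1/(n)_{2md-r}\leq2n^r/(n)_{md}^2$. Consequently, every event $E$ determined by $F$ and by further independent randomness satisfies
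\[
\E_\Pi\|Z_{\mathbf s}\one_E\|^2\leq2\sum_Tn^{|T|}\min\{p(T)p(\sigma T),\Prob(E)\}.
\]
By Cauchy--Schwarz and \eqref{eq:overlap}, this is at most $16$. If $\Prob(E)\leq e^{-\log^3n}$, splitting the sum at $|T|=10\log n$ shows that it is at most $n^{-5}$.

To detect atypical frames by a positive statistic, draw $K$ independent uniform test points of $[n]$ on each axis. Let $E$ be the event that, for some axis and some $p$, either the number of test points up to the $p$th separator differs from $pK/m$ by more than $M\sqrt K$, or the number in the $p$th section differs from $K/m$ by more than $M\sqrt d$.

Given the order type of $(x,x')$, with $r\leq\sqrt d$ ties, the separators are order statistics of a uniform $(K_2-r)$-subset of $[n]$. Their ranks are within $r$ of $p(6d+1)$. Chernoff's bounds therefore give $\Prob(E)\leq e^{-cM^2}$. On the other hand, $\Prob(E\mid F)\geq1/2$ for every atypical $F$. This proves the first assertion. Since $\|Z_{\mathbf s}\one_E\|^2$ is a positive statistic of order $6K$, Lemma~\ref{lem:compare} gives
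\[
\|Z_{\mathbf s}\one_{\{F\text{ atypical}\}}\|^2\leq2\|Z_{\mathbf s}\one_E\|^2\leq4n^{-5}.
\]
The proof is unchanged when a section is omitted.
\end{proof}

\subsection{A random permutation separates distant patterns}

Call $\mathbf s$ and $\mathbf s'$ \emph{distant} if $s^p$ and $s'^p$ differ in at least $N/4$ places for every $p$.

\begin{lemma}[Separation]\label{lem:separate}
If $\mathbf s$ and $\mathbf s'$ are distant, then $\E_\Pi\|Z_{\mathbf s}-Z_{\mathbf s'}\|^2\geq c\eta$.
\end{lemma}

\begin{proof}
Fix a typical frame. In each section and on each axis, measure distance in units of the section's length divided by $3d+1$. In these units, the $i$th coordinate of a uniform completion has mean $i$ and variance at most $d$. It is therefore within $t/10$ of its mean with probability at least $0.99$.

Consider the core points prescribed by $\mathbf s$ whose $x$-index is among the middle $t$ indices of a run where $\mathbf s$ and $\mathbf s'$ differ. There are at least $md/8$ of them. Let $B\subseteq[n]^2$ be the union of the squares of half-width $t/10$ about their mean locations. Each of these points lies in $B$ with probability at least $0.98$. The mean location of a core point prescribed by $\mathbf s'$ is at supremum distance at least $t/2$ from all the centres, so such a point lies in $B$ with probability at most $0.02$.

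Let $Y$ count the points of the graph of $\Pi_n$ in $B$. We have $|B|\leq CmNt^2(n/K)^2$, so $\Var Y\leq|B|/(n-1)\leq Ctn/K$. The quantity $\E_\Pi[Z_{\mathbf s}(F)Y]$ is the mean of $Y$ when we first choose a uniform completion and then condition $\Pi_n$ to make it valid. The entries outside the cores have the same law for $\mathbf s$ and $\mathbf s'$. Thus
\[
\E_\Pi\bigl[(Z_{\mathbf s}(F)-Z_{\mathbf s'}(F))Y\bigr]\geq0.98\,\frac{md}8-0.02\,md\geq\frac{md}{10}.
\]
The difference has mean zero, so Cauchy--Schwarz gives $\E_\Pi(Z_{\mathbf s}(F)-Z_{\mathbf s'}(F))^2\geq cK^3/(tn)\geq c\eta$. Averaging over typical frames proves the lemma.
\end{proof}

\subsection{A fixed permutation confuses two distant patterns}

\begin{lemma}[Collision]\label{lem:collision}
There are distant $\mathbf s,\mathbf s'$ such that $\|Z_{\mathbf s}-Z_{\mathbf s'}\|^2=O(n^{-5})$ for the permutation $\pi$.
\end{lemma}

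\begin{proof}
Put $\rho=(K+1)/n$. Let
\[
\kappa_r(u)=\binom{u-1}r\rho^{r+1}(1-\rho)^{u-r-1}\one_{\{u>r\}}
\]
be the law of a sum of $r+1$ geometric variables. Consider a copy of $\sigma^s$ in $\pi$ whose positions range from $u$ to $v$ and whose values range from $u'$ to $v'$. Give it the weight $n^d\rho^{2d-2}(1-\rho)^{(v-u)+(v'-u')-2d+2}$, and define
\[
g^s(a,b,a',b')=\sum_{\text{copies}}\text{weight}\cdot\kappa_d(u-a)\,\kappa_d(b-v)\,\kappa_d(u'-a')\,\kappa_d(b'-v').
\]
Counting completions section by section gives
\[
Z_{\mathbf s}(F)=\frac{(n)_{md}}{n^{md}}\prod_{p=1}^mY_p^{s^p},\qquad Y_p^s=\frac{g^s(a,b,a',b')}{\kappa_{3d}(b-a)\,\kappa_{3d}(b'-a')},
\]
where $a,b$ and $a',b'$ are the endpoints of the $p$th section on the two axes. On typical frames the denominator is at least $e^{-CM^2}$, by Stirling's formula.

We first show that the total weight of the copies is at most $5n^2$. For $\Pi_n$, its mean is at most $n^2\cdot n^d/(n)_d\leq2n^2$. Mark each position and each value independently with probability $\rho$. The power of $1-\rho$ in the weight is the probability that no unused position or value within the ranges of the copy is marked. The outcomes with at most $10K$ marks on each axis give a positive statistic of order $d+20K\leq k$. By Lemma~\ref{lem:compare}, they contribute at most $4n^2$. The other outcomes contribute at most $2e^{-K}n^{2d}\leq1$.

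Next we show that $g^s$ has a short approximate description. For $|\vartheta|\leq\pi$, the characteristic function of $\kappa_d$ has modulus at most $(1+c\vartheta^2/\rho^2)^{-d/2}$. This is at most $e^{-cM^4}$ once $|\vartheta|\geq\vartheta_0:=M^2\rho/\sqrt d$. Truncate the four Fourier integrals at $\vartheta_0$. This changes $g^s$ by at most $e^{-cM^4}$, and gives a function on $\mathbb R^4$ whose partial derivatives of order $r$ are at most $5n^2\vartheta_0^r$.

For a given $p$, the endpoints that occur in typical frames are covered by $\lesssim K/d\lesssim m$ cubes of side $1/\vartheta_0$. Rescale each cube to unit size, take the Taylor polynomial of degree $M^3$, and round its coefficients to multiples of $e^{-2M^3}$. This describes $g^s$ on all these cubes, to within $e^{-M^3}$, by $\lesssim m$ bits. The implied logarithmic factor does not depend on $\Gamma$.

By the Gilbert--Varshamov bound, there are $2^{cN}=2^{c\Gamma m}$ words in $\{0,1\}^N$ at pairwise distance at least $N/4$. If $\Gamma$ is large enough, then for each $p$ two of them, $s^p$ and $s'^p$, have the same description. Hence $|Y_p^{s^p}-Y_p^{s'^p}|\leq n^{-5}$ on all typical frames.

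Pass from $\mathbf s$ to $\mathbf s'$ one section at a time. In each step, the product over the other sections has norm $O(1)$, by Lemmas~\ref{lem:compare} and~\ref{lem:second}. So $Z_{\mathbf s}-Z_{\mathbf s'}$ has norm $O(mn^{-5})$ on the typical frames. Lemma~\ref{lem:second} bounds the contribution of the atypical ones.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\mathbf s,\mathbf s'$ as in Lemma~\ref{lem:collision}. Apply Lemma~\ref{lem:compare} to the three positive statistics $\|Z_{\mathbf s}\|^2$, $\|Z_{\mathbf s'}\|^2$ and $\ip{Z_{\mathbf s}}{Z_{\mathbf s'}}$. With Lemmas~\ref{lem:second} and~\ref{lem:separate}, this gives
\[
O(n^{-5})\geq\|Z_{\mathbf s}-Z_{\mathbf s'}\|^2\geq\E_\Pi\|Z_{\mathbf s}-Z_{\mathbf s'}\|^2-\Delta_k(\pi)\,\E_\Pi\|Z_{\mathbf s}+Z_{\mathbf s'}\|^2\geq c\eta-64\Delta_k(\pi).
\]
Since $\eta\geq1/n$, we conclude that $\Delta_k(\pi)\geq c\eta$.
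\end{proof}

\end{document}
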